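\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cratio}{\mathrm{cr}}

\title{Continuum limits of discrete mKdV nets via Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that infinitesimal Bianchi cubes approximate, up to a trivial symmetry, every 1-parameter family of solutions to the discrete potential mKdV equation with distinct lattice parameters, and we classify the H\"older continuum limits of the associated planar nets. For $\alpha\le\frac12$ every $\alpha$-H\"older map is a limit; for $\frac12<\alpha<1$ the limits are exactly the $\alpha$-H\"older maps that factor through a tree.
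\end{abstract}

\maketitle

\section{Introduction}

In this work, we determine how rich the families of solutions to the discrete potential modified Korteweg--de Vries (mKdV) equation coming from infinitesimal Bianchi cubes are, and which maps arise as continuum limits of the underlying planar nets.

The works \cite{Mat,IKMO1} derived this equation of Hirota \cite{Hir} from a discrete motion of discrete curves that preserves edge lengths. Cho, Rossman and Seno \cite{CRS} recognized the motion as an iterated Darboux transformation keeping the arc-length polarization, which is also known as the discrete bicycle transformation \cite{TT}. Combining it with the Darboux deformations of \cite{CRS0}, they formed \emph{infinitesimal Bianchi cubes} and proved that these yield 1-parameter families of solutions \cite[Theorem~3.8]{CRS}. Their theorem does not say which families occur. Moreover, the quadrilaterals involved have positive cross-ratio and are not embedded, and \cite[Remark~3.10]{CRS} asks what the continuum limit of such nets can be.

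Continuum limits have been studied in particular regimes. Expansions in sheared coordinates lead to the smooth mKdV equation \cite[\S6]{IKMO2} and to its hierarchy \cite{Ver}. Convergence has been proved for the closely related discrete sine-Gordon equation \cite{BMS}, and for the mKdV limit of the Ablowitz--Ladik system \cite{KOVW}. Each of these works fixes a scaling of the curvature or angle variables and identifies one limit equation. We assume nothing about the angles and ask for the set of \emph{all} limits of the nets. To our knowledge this set has not been described before.

In this paper, we first show that for pairwise distinct lattice parameters the families of \cite{CRS} are dense among all 1-parameter families of solutions, up to a trivial symmetry. The density holds in the H\"older norm of exponent $\frac12$, and for no larger exponent (see Theorem~\ref{thm:dense}).

We then classify the uniform limits of nets with bounded $\alpha$-H\"older seminorms, for every $0<\alpha<1$ (see Theorem~\ref{thm:main}). For $\alpha\le\frac12$, every $\alpha$-H\"older map is such a limit. For $\alpha>\frac12$, an $\alpha$-H\"older map is a limit if and only if it factors through a tree. The same threshold holds for the three-dimensional system of infinitesimal Bianchi cubes.

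The proofs use three known tools. The first is the description of iterated Darboux transformations by products of matrices linear in a spectral parameter \cite{Hof,PSW,BS}. The second is the generation of Lie brackets by oscillating controls \cite{HH,Liu}; we reach the endpoint $\frac12$ by superposing widely separated frequencies, as in the classical lacunary counterexamples to Young integration. The third is Z\"ust's criterion for factoring through a tree \cite{Zust}. The main new ingredients are a pair of exact conservation laws that match this criterion (Lemma~\ref{lem:conservation}), and a construction with nearly equal lattice parameters that realizes every tree (Lemma~\ref{lem:switch}).

\section{Preliminaries}

In this section, we put the notions of \cite{CRS} in the form needed later, and recall two results on H\"older maps.

\begin{definition}\label{def:net}
Let $a_0,\dots,a_{N-1}$ and $b_0,\dots,b_{K-1}$ be positive numbers with $a_n\ne b_k$ for all $n,k$. A map $x:\{0,\dots,N\}\times\{0,\dots,K\}\to\C$ is an \emph{arc-length Darboux net}, or simply a \emph{net}, with these \emph{lattice parameters} if
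\[
|x_{n+1}^k-x_n^k|=a_n,\qquad |x_n^{k+1}-x_n^k|=b_k,\qquad
\cratio(x_n^k,x_{n+1}^k,x_{n+1}^{k+1},x_n^{k+1})=\frac{a_n^2}{b_k^2}.
\]
\end{definition}

Thus consecutive rows are arc-length polarized discrete curves forming a Darboux pair with parameter $b_k^{-2}$.

Write $x,x_1,x_{12},x_2$ for the vertices of a quadrilateral with parameters $a,b$, and put
\[
e=x_1-x,\quad d=x_2-x,\quad \tilde e=x_{12}-x_2,\quad \tilde d=x_{12}-x_1.
\]
The cross-ratio is $e\tilde e/(d\tilde d)$, and its value determines $x_{12}$ from the other three vertices. Taking for $x_{12}$ the mirror image of $x$ in the perpendicular bisector of $x_1x_2$ gives $\tilde e=\bar e\,(e-d)/(\bar e-\bar d)$ and $\tilde d=\bar d\,(e-d)/(\bar e-\bar d)$, so that all the conditions hold. Hence $x_{12}$ is this mirror image, and
\begin{equation}\label{eq:diag}
x_{12}-x=\frac{a^2-b^2}{|x_1-x_2|^2}\,(x_1-x_2).
\end{equation}
In particular, the bottom row and the left column of a net can be prescribed freely, and they determine the net smoothly.

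\begin{definition}[{cf.\ \cite[\S3.1]{CRS}}]
A smooth family $f(s)$, $s\in[0,1]$, of nets with fixed lattice parameters is a \emph{Bianchi family} if $f'$ vanishes nowhere and, on every edge $(ij)$,
\begin{equation}\label{eq:reflect}
f_j'=\frac{e}{\bar e}\,\overline{f_i'},\qquad e=f_j-f_i.
\end{equation}
\end{definition}

Setting $1/m=|f_i'|^2$ and $1/\mu_{ij}=|e|^2$ turns \eqref{eq:reflect} into $f_i'f_j'/(f_i-f_j)^2=\mu_{ij}/m$. So a Bianchi family is a net whose consecutive rows form infinitesimal Bianchi cubes keeping the arc-length polarization. We do not normalize $m\equiv1$, because the parametrization matters for approximation.

\begin{fact}[{\cite[Theorem~3.8]{CRS}}]\label{fact:CRS}
For each $s$, suitable branches of the tangential angles $\theta=\arg f'$ of a Bianchi family solve the discrete potential mKdV equation
\begin{equation}\label{eq:dpmkdv}
\tan\frac{\theta_{n+1}^{k+1}-\theta_n^k}{4}
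=\frac{b_k+a_n}{b_k-a_n}\,\tan\frac{\theta_n^{k+1}-\theta_{n+1}^k}{4}.
\end{equation}
\end{fact}

We read \eqref{eq:dpmkdv} with the denominators cleared. It then says precisely that the quadrilaterals with edges
\begin{equation}\label{eq:edges}
x_{n+1}^k-x_n^k=a_ne^{\ii(\theta_n^k+\theta_{n+1}^k)/2},\qquad
x_n^{k+1}-x_n^k=b_ke^{\ii(\theta_n^k+\theta_n^{k+1})/2}
\end{equation}
close up; the branches in Fact~\ref{fact:CRS} are those for which \eqref{eq:edges} holds. Every solution thus defines a net up to translation, and every net arises in this way. The solutions $\theta_n^k$ and $\theta_n^k+(-1)^{n+k}c$, $c\in\R$, define the same net, and we call them \emph{equivalent}.

For a map $D$ on a subset of a Euclidean space and $0<\alpha\le1$, write
\[
[D]_\alpha=\sup_{p\neq\tilde p}\frac{|D(p)-D(\tilde p)|}{|p-\tilde p|^{\alpha}},\qquad
\|D\|_\alpha=\|D\|_\infty+[D]_\alpha .
\]
We will often use the elementary inequality
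\begin{equation}\label{eq:interp}
[D]_\alpha\le(2\|D\|_\infty)^{1-\alpha}[D]_1^{\alpha}.
\end{equation}

\begin{fact}[{\cite{Young}; see \cite[\S2]{Zust}}]\label{fact:young}
Let $\alpha>\frac12$. Smooth $1$-forms on a Euclidean space have Riemann--Stieltjes integrals along $\alpha$-H\"older curves. If $\eta_\nu\to\eta$ uniformly with $[\eta_\nu]_\alpha$ bounded, then the integrals along $\eta_\nu$ converge to the integral along $\eta$.
\end{fact}

\begin{definition}[{\cite{Zust}}]
A \emph{tree} is a metric space in which any two distinct points are joined by a unique arc. A map $F$ \emph{factors through a tree} if $F=\Gamma\circ\pi$ for a continuous map $\pi$ into a tree and a continuous map $\Gamma$ on that tree.
\end{definition}

\begin{fact}[{\cite[Theorems~1.1, 1.2 and \S2]{Zust}}]\label{fact:zust}
Let $F$ be an $\alpha$-H\"older map from a square or a cube to $\C$, with $\alpha>\frac12$. Then $F$ factors through a tree if and only if, for every closed Lipschitz curve $\gamma$ in its domain, the winding number function of $\eta=F\circ\gamma$ has vanishing integral and vanishing first moments. By Green's formula, which is valid for such curves, this condition reads
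\begin{equation}\label{eq:zust}
\oint\bar\eta\,d\eta=\oint|\eta|^2\,d\eta=0 .
\end{equation}
\end{fact}

\section{Families of solutions via infinitesimal Bianchi cubes}

\subsection{Bianchi cubes of arbitrary dimension}

For $e\in\C$, let $M_e$ be the real linear map $\zeta\mapsto e\bar\zeta$ of $\C=\R^2$. Its determinant satisfies $\det(z-M_e)=z^2-|e|^2$.

Let $J$ be a finite set. Fix a point $x\in\C$, pairwise distinct numbers $r_i>0$, and vectors $v_i\in\C\setminus\{0\}$, for $i\in J$. Starting from $\Phi_\emptyset=\mathrm{id}$ and $X(\emptyset)=x$, define matrix polynomials $\Phi_S(z)$ and points $X(S)$, for $S\subset J$, by adding one element $i\notin S$ at a time:
\begin{equation}\label{eq:rec}
\begin{gathered}
\zeta=\Phi_S(r_i)v_i,\qquad e=r_i\,\zeta/\bar\zeta,\\
\Phi_{S\cup\{i\}}=(z-M_e)\Phi_S,\qquad X(S\cup\{i\})=X(S)+e .
\end{gathered}
\end{equation}
Here $\zeta\ne0$, because $\det\Phi_S=\prod_{j\in S}(z^2-r_j^2)$. Since $M_e\zeta=r_i\zeta$, we have
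\begin{equation}\label{eq:kernel}
\Phi_S(r_i)v_i=0\qquad\text{for all } i\in S .
\end{equation}
The following is a form of the well-known multidimensional consistency \cite{BS}.

\begin{proposition}\label{prop:cube}
Neither $\Phi_S$ nor $X(S)$ depends on the order in which the elements of $S$ are added. Every $2$-face of $X$ is a quadrilateral as in Definition~\ref{def:net}.
\end{proposition}

\begin{proof}
Let $\Phi$ and $\Psi$ come from two orders, and put $R=\Psi\Phi^{-1}$. For $i\in S$, the determinant of $\Phi$ has a simple zero at $r_i$. So the adjugate of $\Phi(r_i)$ has image $\ker\Phi(r_i)=\R v_i$, which $\Psi(r_i)$ annihilates. Hence $R$ has no pole at $r_i$. Each $M_e$ anticommutes with multiplication by $\ii$, so $R(-z)$ is conjugate to $R(z)$ by this multiplication, and there is no pole at $-r_i$ either. As $R(\infty)=\mathrm{id}$, we get $\Phi=\Psi$. The point $X(S)$ is determined by the coefficient $-M_{X(S)-x}$ of $z^{|S|-1}$.

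On a $2$-face we now have $(z-M_{\tilde d})(z-M_e)=(z-M_{\tilde e})(z-M_d)$. The constant term gives $\tilde d\bar e=\tilde e\bar d$, that is, $e\tilde e/(d\tilde d)=|e|^2/|d|^2$.
\end{proof}

We call $X$ a \emph{Bianchi cube} on $J$. Suppose that $J=J_1\sqcup J_2$, and let $A_0,\dots,A_N\subset J_1$ and $B_0,\dots,B_K\subset J_2$ be sequences in which consecutive sets differ by adding or removing one element. Reversing a lattice direction does not change $e\tilde e/(d\tilde d)$, so
\begin{equation}\label{eq:walk}
x_n^k=X(A_n\cup B_k)
\end{equation}
is a net.

For the rest of this section, fix pairwise distinct lattice parameters and list them as $r_1,\dots,r_{N+K}$, with the $a_n$ first. Take $A_n=\{1,\dots,n\}$ and $B_k=\{N+1,\dots,N+k\}$. By \eqref{eq:rec}, the lines $\R v_i$ can be recovered successively and smoothly from the edges of the bottom row and the left column. Hence
\[
q=(x,\varphi)\in\C\times(\R/2\pi\mathbb{Z})^{N+K},\qquad x=x_0^0,\quad\varphi_i=2\arg v_i,
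\]
is a global coordinate on the space of nets with these parameters. We lift it to $\R^{2+N+K}$. For $\xi\in\C$, define a vector field, real linear in $\xi$, by
\[
V_\xi:\qquad x'=\xi,\qquad \varphi_i'=\frac{2}{r_i}\operatorname{Im}\bigl(\bar\xi e^{\ii\varphi_i}\bigr).
\]
Each equation for $\varphi_i$ is a bicycle equation \cite{BLPT}. For a single edge, the next lemma describes the familiar contact structure of the bicycle \cite{ABLMS}.

\begin{lemma}\label{lem:fields}
The Bianchi families are exactly the solutions of $q'=V_{\xi(s)}(q)$ with $\xi$ smooth and nowhere zero. Moreover, $V_1$, $V_{\ii}$ and certain of their iterated brackets form a global frame.
\end{lemma}

\begin{proof}
After a real rescaling of $v_i$, the equation for $\varphi_i$ becomes $v_i'=-r_i^{-1}M_\xi v_i$. Suppose inductively that $X(S)'=\xi_S$, and that the vectors $\zeta_i=\Phi_S(r_i)v_i$, $i\notin S$, satisfy $\zeta_i'=-r_i^{-1}M_{\xi_S}\zeta_i$. For $j\notin S$, differentiating $e=r_j\zeta_j/\bar\zeta_j$ gives
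\[
e'=\eta-\xi_S,\qquad \eta=\frac{e}{\bar e}\,\bar\xi_S .
\]
So $X(S\cup\{j\})'=\eta$, which is \eqref{eq:reflect}. Since $M_\eta M_e=M_eM_{\xi_S}$, we also have
\[
\bigl((r_i-M_e)\zeta_i\bigr)'=-r_i^{-1}M_\eta(r_i-M_e)\zeta_i ,
\]
which continues the induction. Conversely, \eqref{eq:reflect} determines all velocities from the velocity $\xi$ of $x_0^0$, so every Bianchi family satisfies $q'=V_\xi(q)$.

Put $H_p=\sum_i(2/r_i)^{2p}\,\partial_{\varphi_i}$. The $\varphi_i$-components of $V_1$ and $V_{\ii}$ are $(2/r_i)\sin\varphi_i$ and $-(2/r_i)\cos\varphi_i$, whence
\[
[V_1,V_{\ii}]=H_1,\qquad [[H_p,V_{\ii}],V_{\ii}]=H_{p+1}.
\]
By the Vandermonde determinant, $V_1,V_{\ii},H_1,\dots,H_{N+K}$ is a frame.
\end{proof}

\subsection{Density of the families coming from infinitesimal Bianchi cubes}

Let $\mathcal Z$ be a finite set of smooth vector fields on a Euclidean space, bounded together with all their derivatives. Call a smooth map $\gamma(t,s)$ on $[0,1]^2$ \emph{$\mathcal Z$-horizontal} if $\partial_t\gamma=\sum_{Z\in\mathcal Z}u_Z(t,s)Z(\gamma)$ for smooth functions $u_Z$. The extra parameter $s$ will be needed in Section~\ref{sec:limits}.

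\begin{lemma}\label{lem:bracket}
If $A,B\in\mathcal Z$, then every $(\mathcal Z\cup\{[A,B]\})$-horizontal map is a $\|\cdot\|_{1/2}$-limit of $\mathcal Z$-horizontal maps.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Suppose first that
\[
\partial_t\gamma=U(t,s,\gamma)+u(t,s)[A,B](\gamma),\qquad |u|\le\varepsilon^2,
\]
where $U$ is any combination of the fields in $\mathcal Z\cup\{[A,B]\}$ with smooth coefficients. For large $\omega$, put
\[
\rho=\varepsilon\omega^{-1/2}\sin\omega t,\qquad
\sigma=-2\varepsilon^{-1}u\,\omega^{-1/2}\cos\omega t,\qquad
\Psi=e^{\rho A}\circ e^{\sigma B},
\]
where the exponentials denote flows. Let $y$ solve
\[
\partial_ty=D\Psi(y)^{-1}\bigl(U+\sigma_t(B-e^{\rho A}_*B)\bigr)(\Psi(y)),\qquad y(0,s)=\gamma(0,s).
\]
By the chain rule, $\gamma_\omega=\Psi(y)$ satisfies
\begin{equation}\label{eq:removed}
\partial_t\gamma_\omega=(U+\rho_tA+\sigma_tB)(\gamma_\omega).
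\end{equation}
We have $B-e^{\rho A}_*B=\rho[A,B]+O(\rho^2)$ and $\rho\sigma_t=u(1-\cos2\omega t)+O(\omega^{-1})$. Therefore
\[
\partial_ty=U(t,s,y)+u(1-\cos2\omega t)[A,B](y)+O(\omega^{-1/2}),
\]
and the error estimate persists after one differentiation in $y$ or $s$. It follows that $[y]_1=O(1)$. Integrating the oscillating term by parts and applying Gronwall's inequality gives $\|y-\gamma\|_\infty\to0$. So $\|y-\gamma\|_{1/2}\to0$ by \eqref{eq:interp}.

Since $|u|\le\varepsilon^2$, we also have
\[
\|\gamma_\omega-y\|_\infty\le C_0\varepsilon\omega^{-1/2},\qquad
[\gamma_\omega-y]_1\le C_0\varepsilon\omega^{1/2}+O(1),
\]
where $C_0$ depends only on $\sup|A|$ and $\sup|B|$. Using \eqref{eq:interp} again, we obtain
\begin{equation}\label{eq:onestep}
\|\gamma_\omega-\gamma\|_\infty\to0,\qquad
\limsup_{\omega\to\infty}\,[\gamma_\omega-\gamma]_{1/2}\le2C_0\varepsilon .
\end{equation}

These errors do not accumulate when the step is repeated. Indeed, if $E$ is Lipschitz and $\|D_\omega\|_\infty\to0$, then
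\begin{equation}\label{eq:max}
\limsup\,[E+D_\omega]_{1/2}\le\max\bigl\{[E]_{1/2},\ \limsup\,[D_\omega]_{1/2}\bigr\}.
\end{equation}
To see this, note that $E$ contributes at most $[E]_1\sqrt\delta$ to the H\"older quotient of points closer than $\delta$, while $D_\omega$ contributes at most $2\|D_\omega\|_\infty/\sqrt\delta$ to that of all other pairs.

Now let the coefficient $u$ of $[A,B]$ be arbitrary, and choose a positive integer $n\ge\|u\|_\infty/\varepsilon^2$. Apply the step above $n$ times, each time removing $u/n$ from this coefficient by \eqref{eq:removed} and choosing $\omega$ large after the previous steps are fixed. The result is $\mathcal Z$-horizontal. By \eqref{eq:onestep} and \eqref{eq:max}, it can be made to lie within $(2C_0+1)\varepsilon$ of $\gamma$.
\end{proof}

By Lemma~\ref{lem:fields}, every smooth map is horizontal for a finite set of iterated brackets of $V_1$ and $V_{\ii}$. We include all intermediate brackets in this set and remove them one at a time, the longest first. This gives:

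\begin{proposition}\label{prop:track}
Every smooth map $q:[0,1]^2\to\R^{2+N+K}$ is a $\|\cdot\|_{1/2}$-limit of smooth maps $\tilde q$ satisfying $\partial_t\tilde q=V_{\xi(t,s)}(\tilde q)$ for some smooth $\xi$.
\end{proposition}

\begin{theorem}\label{thm:dense}
Let the lattice parameters be pairwise distinct.
\begin{enumerate}
\item Every smooth 1-parameter family of nets is a $\|\cdot\|_{1/2}$-limit of Bianchi families. Every smooth 1-parameter family of solutions to \eqref{eq:dpmkdv} is a $\|\cdot\|_{1/2}$-limit of families that are equivalent, for each $s$, to those of Fact~\ref{fact:CRS}.
\item If $N+K\ge3$ and $\alpha>\frac12$, both statements are false for $\|\cdot\|_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{prop:track} to a map independent of the second variable, and restrict to one value of that variable. The image of the resulting $\xi:[0,1]\to\C$ has measure zero. So we can make $\xi$ nowhere zero by adding an arbitrarily small constant, which changes the solution arbitrarily little in $C^1$. Lemma~\ref{lem:fields} gives the first statement.

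Given a family of solutions $\theta$, approximate the nets \eqref{eq:edges} by a Bianchi family $f$. Choose arguments $\psi_{ij}$ of the edges of $f$ close to $(\theta_i+\theta_j)/2$. Around each quadrilateral, the alternating sum of the $\psi_{ij}$ is small and lies in $2\pi\mathbb Z$, so it vanishes. The equations $\tilde\theta_i+\tilde\theta_j=2\psi_{ij}$ can thus be solved for any choice of $\tilde\theta_0^0$. The choice $\tilde\theta_0^0=\arg (f_0^0)'$ gives the solution of Fact~\ref{fact:CRS}. The choice $\tilde\theta_0^0=\theta_0^0$ gives an equivalent solution that is close to $\theta$.

(2) Along a Bianchi family, $r_i\varphi_i'=2|\xi|\sin(\varphi_i-\arg\xi)$. Hence the $1$-form
\[
r_1\sin(\varphi_2-\varphi_3)\,d\varphi_1+r_2\sin(\varphi_3-\varphi_1)\,d\varphi_2+r_3\sin(\varphi_1-\varphi_2)\,d\varphi_3
\]
vanishes along it. By Fact~\ref{fact:young}, this form has integral zero along every $\|\cdot\|_\alpha$-limit of Bianchi families. But its integral is $r_1$ along a family with $(\varphi_1,\varphi_2,\varphi_3)=(s,\frac\pi2,0)$. The $\varphi_i$ depend only on the edges, so the same example applies to solutions up to equivalence.
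\end{proof}

\begin{remark}
Some hypothesis on the parameters is necessary. If $a_0=a_1$, then $f_0^0$ and $f_2^0$ solve the same differential equation determined by $f_1^0$, so they coincide for all $s$ or for none. A family in which the turning angle at $x_1^0$ crosses $\pi$ then cannot be approximated.
\end{remark}

\section{Continuum limits via Bianchi cubes}\label{sec:limits}

We now regard a net as a function on the grid $\{(n/N,k/K)\}\subset[0,1]^2$, and a Bianchi family as a function on the product of this grid with $[0,1]$. Norms of differences are taken on these sets.

\begin{definition}
A continuous map $F:[0,1]^2\to\C$ is an \emph{$\alpha$-limit of nets} if there are nets $x_\nu$ with
\[
N_\nu,K_\nu\to\infty,\qquad \|x_\nu-F\|_\infty\to0,\qquad \sup_\nu\,[x_\nu]_\alpha<\infty .
\]
A continuous map $F:[0,1]^3\to\C$ is an \emph{$\alpha$-limit of Bianchi families} if the same holds with Bianchi families in place of nets.
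\end{definition}

The lattice parameters may depend on $\nu$, and they automatically tend to zero. Every $\alpha$-limit is $\alpha$-H\"older.

\subsection{Limits coming from rapidly oscillating deformations}

We will need to split a vector into edges of prescribed lengths. For $|w|\le\frac12$ and $\lambda_1,\lambda_2,\lambda_3\in[1,\frac{11}{10}]$, we can write
\begin{equation}\label{eq:split}
w=d_1+d_2+d_3,\qquad |d_j|=\lambda_j,
\end{equation}
with each $d_j$ a smooth function of $(w,\lambda)$. Indeed, take $d_1=-\lambda_1$. Since $\frac12\le|w+\lambda_1|\le\frac85$, there is a unique positively oriented nondegenerate triangle with base $w+\lambda_1$ and sides $\lambda_2,\lambda_3$.

\begin{proposition}\label{prop:flex}
If $0<\alpha\le\frac12$, then every $\alpha$-H\"older map $F:[0,1]^3\to\C$ is an $\alpha$-limit of Bianchi families.
\end{proposition}

\begin{proof}
Extend $F$ by the nearest point projection onto the cube and mollify. This approximates $F$ uniformly by smooth maps $G(u,t,s)$ with $[G]_\alpha\le[F]_\alpha$. So it suffices to find, for smooth $G$ and $\varepsilon>0$, a Bianchi family $f$ with $N,K>1/\varepsilon$ and $\|f-G\|_\alpha<4\varepsilon$.

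\emph{Step 1: polygons.} Fix $\Lambda>2\sup|\partial_uG|$. For $N=3N'$, choose pairwise distinct $a_n\in[\Lambda/N',\frac{11}{10}\Lambda/N']$. Put $y_{3n}(t,s)=G(n/N',t,s)$, and join consecutive such points by three edges of the prescribed lengths, using \eqref{eq:split} scaled by $\Lambda/N'$. On $\{n/N\}\times[0,1]^2$ we have $\|y-G\|_\infty=O(1/N)$ and $[y-G]_1=O(1)$. By \eqref{eq:interp}, we can fix $N>1/\varepsilon$ with $\|y-G\|_\alpha<\varepsilon$.

\emph{Step 2: deformations.} Each $y(t,s)$ is a net with $K=0$. Since $N$ is now fixed and $\alpha\le\frac12$, Proposition~\ref{prop:track} gives polygons $\tilde y(t,s)$ with $\|\tilde y-y\|_\alpha<\varepsilon$ whose coordinates satisfy $\partial_t\tilde q=V_{\xi(t,s)}(\tilde q)$.

\emph{Step 3: transformations.} Consider the Darboux transformation of a row that moves its first vertex by a small vector $d$. By Proposition~\ref{prop:cube}, it replaces $v_i$ by $(r_i-M_d)v_i$. In coordinates it is $q\mapsto q+E(q,d)$, where
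\[
E(q,d)=\Bigl(d,\ \bigl(2\arg(1-d\,e^{-\ii\varphi_i}/r_i)\bigr)_i\Bigr)=V_d(q)+O(|d|^2).
\]
Fix $\tilde\Lambda>2\sup|\xi|$. For large $K=3K'$, choose pairwise distinct $b_k\in[\tilde\Lambda/K',\frac{11}{10}\tilde\Lambda/K']$; these are smaller than all $a_n$. Use \eqref{eq:split} to write
\[
\xi(k/K',s)/K'=d_{3k}+d_{3k+1}+d_{3k+2},\qquad |d_j|=b_j,\qquad \partial_sd_j=O(1/K).
\]
Let $x(s)$ be the net with bottom row $\tilde y(0,s)$ whose left column has the edges $d_j$.

Advancing three rows is, up to $O(K^{-2})$, an Euler step of size $1/K'$ for $\partial_t q=V_\xi(q)$. Hence $\|x-\tilde y\|_\infty=O(1/K)$. Consecutive rows $q^k,q^{k+1}$ differ by $O(1/K)$. Since $\partial_qE=O(|d|)$, they also satisfy
\[
|\partial_sq^{k+1}|\le(1+O(1/K))\,|\partial_sq^k|+O(1/K).
\]
Thus $[x-\tilde y]_1=O(1)$, and we can fix $K>1/\varepsilon$ with $\|x-\tilde y\|_\alpha<\varepsilon$.

\emph{Step 4: cubes.} The nets $x(s)$ form a smooth family with pairwise distinct lattice parameters on a fixed grid. Theorem~\ref{thm:dense} gives a Bianchi family $f$ with $\|f-x\|_\alpha<\varepsilon$.
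\end{proof}

\subsection{Obstructions coming from conservation laws}

Let $g(\zeta)$ be either $\bar\zeta$ or $|\zeta|^2$. To an oriented edge $(ij)$ of a net, assign the number
\[
\varpi_{ij}=\tfrac12\bigl(g(x_i)+g(x_j)\bigr)(x_j-x_i).
\]
In a Bianchi family, also assign $\int g(f_i)\,df_i$ to each oriented piece of a curve $f_i$. A \emph{lattice loop} is a closed path made of finitely many edges and, in a Bianchi family, such pieces.

\begin{lemma}\label{lem:conservation}
The numbers assigned along any lattice loop sum to zero.
\end{lemma}

\begin{proof}
The domain is a rectangle or a box, so it suffices to treat quadrilaterals and the strips swept out by edges. Indices on $g$ indicate the vertex at which it is evaluated.

Twice the sum around a quadrilateral is
\[
(g_1-g_2)(x_{12}-x)-(g_{12}-g)(x_1-x_2).
\]
By \eqref{eq:diag}, $x_{12}-x=\kappa(x_1-x_2)$ with $\kappa$ real, so we need $g_{12}-g=\kappa(g_1-g_2)$. This is clear for $\bar\zeta$. For $|\zeta|^2$, use that the midpoints of both diagonals lie on the perpendicular bisector of $x_1x_2$:
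\[
|x_{12}|^2-|x|^2=\kappa\langle x_1-x_2,\,x_{12}+x\rangle=\kappa\langle x_1-x_2,\,x_1+x_2\rangle=\kappa(|x_1|^2-|x_2|^2).
\]

On a strip, \eqref{eq:reflect} gives $f_i'+f_j'=\kappa(f_j-f_i)$ with $\kappa$ real. Then $(g_i+g_j)'=\kappa(g_j-g_i)$. Again this is clear for $\bar\zeta$, and for $|\zeta|^2$ it follows because $2(g_i+g_j)-|f_i+f_j|^2=|f_j-f_i|^2$ is constant. Therefore
\[
2\varpi_{ij}'=(g_j-g_i)(f_i'+f_j')+(g_i+g_j)(f_j'-f_i')=2(g_jf_j'-g_if_i'),
\]
and integrating in $s$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $\frac12<\alpha\le1$, then every $\alpha$-limit $F$ of nets or of Bianchi families factors through a tree.
\end{proposition}

\begin{proof}
Extend the approximating maps $x_\nu$ by linear interpolation in each discrete variable. The extensions converge uniformly to $F$ and still have bounded $\alpha$-seminorms.

Let $\gamma$ be a closed Lipschitz curve in the domain of $F$, parametrized on $[0,1]$, and put $L=\min(N_\nu,K_\nu)$. Round the discrete coordinates of the points $\gamma(j/L)$ to the grid. Join consecutive rounded points at constant speed by at most three segments parallel to the axes. This produces uniformly Lipschitz lattice loops $\gamma_\nu\to\gamma$. So $\eta_\nu=x_\nu\circ\gamma_\nu$ converges uniformly to $\eta=F\circ\gamma$ with bounded $\alpha$-seminorms.

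Along an edge with edge vector $e$, the integral of $g\,d\zeta$ equals $\varpi$ for $g=\bar\zeta$, and $\varpi-e|e|^2/6$ for $g=|\zeta|^2$. The loop $\eta_\nu$ contains $O(N_\nu)$ row edges of length $O(N_\nu^{-\alpha})$ and $O(K_\nu)$ column edges of length $O(K_\nu^{-\alpha})$. By Lemma~\ref{lem:conservation},
\[
\oint g(\eta_\nu)\,d\eta_\nu=O\bigl(N_\nu^{1-3\alpha}+K_\nu^{1-3\alpha}\bigr)\to0 .
\]
Fact~\ref{fact:young} now gives \eqref{eq:zust}, and Fact~\ref{fact:zust} applies.
\end{proof}

\subsection{Limits coming from nearly equal lattice parameters}

For the converse, we build a Bianchi cube out of groups of four directions with nearly equal lengths. Each group acts as a switch: either of its two halves alone barely moves a vertex, while both halves together move it by a prescribed vector.

Let $\mathcal T$ be a finite rooted tree whose edges $\ell$ carry nonzero vectors $w_\ell\in\C$ with pairwise distinct moduli. Let $\mathcal C$ be a finite set with a map $c\mapsto\ell(c)$ to the edges of $\mathcal T$, and put
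\[
J=\mathcal C\times\{1,2,3,4\},\qquad P_c=\{c\}\times\{1,2\},\qquad Q_c=\{c\}\times\{3,4\}.
\]
Call a union $S$ of some of the sets $P_c$ and $Q_c$ \emph{admissible} if $c\mapsto\ell(c)$ maps $\{c:P_c\cup Q_c\subset S\}$ bijectively onto the edges of a possibly empty path starting at the root. Write $w(S)$ for the sum of the $w_\ell$ along this path.

\begin{lemma}\label{lem:switch}
For every $\varepsilon>0$ there is a Bianchi cube $X$ on $J$, with $X(\emptyset)=0$ and $r_{(c,j)}\le|w_{\ell(c)}|$, such that $|X(S)-w(S)|<\varepsilon$ for every admissible $S$.
\end{lemma}

\begin{proof}
Put $e_\ell=w_\ell/2$, and choose $\zeta_\ell\ne0$ with $M_{e_\ell}\zeta_\ell=|e_\ell|\zeta_\ell$. If $\ell_1,\dots,\ell_p=\ell$ is the path from the root ending with $\ell$, set
\[
W_\ell(z)=(z-M_{e_{\ell_{p-1}}})^2\cdots(z-M_{e_{\ell_1}})^2 .
\]
This matrix is invertible near $z=|e_\ell|$, because the moduli are distinct. Choose pairwise distinct numbers $\rho_c$ close to $|e_{\ell(c)}|$, and a small $\sigma>0$. With $\ell=\ell(c)$, define the data of the cube by
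\[
r_{(c,j)}=\rho_c+j\sigma,\qquad v_{(c,j)}=W_\ell(r_{(c,j)})^{-1}\bigl((\ii+j)\zeta_\ell\bigr).
\]

\emph{One half of a group.} Fix the $\rho_c$ and let $\sigma\to0$. We claim that, for every $S\subset J$ disjoint from $P_c\cup Q_c$,
\begin{equation}\label{eq:half}
X(S\cup P_c)-X(S)\to0,\qquad X(S\cup Q_c)-X(S)\to0 .
\end{equation}
Edges are bounded, so any sequence $\sigma\to0$ has a subsequence along which $\Phi_S$ converges. The limit is invertible at $\rho_c$, since the $\rho$'s are distinct. The vectors $(\ii+j)\zeta_\ell$ are pairwise linearly independent over $\R$. By \eqref{eq:rec}, the four edges leaving $X(S)$ in the directions $(c,j)$ therefore have distinct limits. Their lengths differ by $O(\sigma)$, so \eqref{eq:diag} gives \eqref{eq:half}.

We can thus choose a sequence of data with $\rho_c\to|e_{\ell(c)}|$ and $\sigma\to0$ along which all the finitely many differences in \eqref{eq:half} tend to zero. It remains to prove $X(S)\to w(S)$ along this sequence for admissible $S$. By \eqref{eq:half}, we may assume that $S$ is a union of whole groups $P_c\cup Q_c$.

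\emph{Whole groups.} Let $\ell_1,\dots,\ell_p$ be the path belonging to $S$. We prove by induction on $p$ that $X(S)\to w(S)$ and
\begin{equation}\label{eq:induct}
\Phi_S\to\chi_p(z)\,(z-M_{e_{\ell_p}})^2\cdots(z-M_{e_{\ell_1}})^2,\qquad
\chi_p(z)=\prod_{i=1}^{p}(z^2-|e_{\ell_i}|^2).
\end{equation}
The case $p=0$ is trivial. For $p\ge1$, put $\ell=\ell_p$ and $a=|e_\ell|$, and write $S=S'\cup P_c\cup Q_c$ with $\ell(c)=\ell$. By the induction hypothesis, $\Phi_{S'}\to\chi_{p-1}W_\ell$. Adding the four remaining directions in order gives
\[
\Phi_S=(z-M_{d_4})(z-M_{d_3})(z-M_{d_2})(z-M_{d_1})\,\Phi_{S'} .
\]
Pass to any subsequence along which the $d_j$ converge, and use the same letters for their limits. These have modulus $a$. By \eqref{eq:half} we have $d_1+d_2=0$, so $(z-M_{d_2})(z-M_{d_1})=z^2-a^2$.

For real $z$ near $a$, consider the function
\[
z\longmapsto\Phi_S(z)\,W_\ell(z)^{-1}\bigl((\sigma\ii+z-\rho_c)\zeta_\ell\bigr).
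\]
By \eqref{eq:kernel}, it vanishes at the four points $r_{(c,j)}$, which tend to $a$. It converges with all derivatives to
\[
(z-a)^2(z+a)\,\chi_{p-1}(z)\,(z-M_{d_4})(z-M_{d_3})\zeta_\ell .
\]
By Rolle's theorem, applied to each component, the limit vanishes to order four at $a$. Since $\chi_{p-1}(a)\ne0$, we conclude that
\[
(z-M_{d_4})(z-M_{d_3})\zeta_\ell=(z-a)^2\zeta_\ell .
\]
The coefficient of $z$ gives $(d_3+d_4)\bar\zeta_\ell=2a\zeta_\ell=2e_\ell\bar\zeta_\ell$. As $|d_3|=|d_4|=|e_\ell|$, this forces $d_3=d_4=e_\ell$. Hence \eqref{eq:induct} holds, and $X(S)-X(S')\to w_\ell$.
\end{proof}

\begin{proposition}\label{prop:tree}
If $0<\alpha<1$, then every $\alpha$-H\"older map $F:[0,1]^2\to\C$ that factors through a tree is an $\alpha$-limit of nets.
\end{proposition}

\begin{proof}
Write $F=\Gamma\circ\pi$ and fix $H>[F]_\alpha$. Divide the square into $n_0^2$ closed cells $C$ of side $h=1/n_0$, with centres $p_C$, and put $\delta=2Hh^\alpha$. Call two cells neighbours if they intersect.

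\emph{Step 1: a finite tree.} Take as root $o=\pi(p_{C_0})$ for some cell $C_0$, and let $\Sigma_C$ be the arc from $o$ to $\pi(p_C)$. Mark $o$. Moving along $\Sigma_C$, repeatedly mark the first point whose image under $\Gamma$ has distance $\delta$ from the image of the previous mark. This process stops, by uniform continuity. Two arcs $\Sigma_C$ meet in a common initial part, and on it their marks agree. So the marks form a finite rooted tree. For a mark $\tau\neq o$ with predecessor $\tau^-$, the vector $w_\tau=\Gamma(\tau)-\Gamma(\tau^-)$ has modulus $\delta$. The marks have the following property.
\begin{quote}
$(\ast)$ If $C$ and $\tilde C$ are neighbours, then every mark on $\Sigma_C$ except possibly the last one lies on $\Sigma_{\tilde C}$.
\end{quote}
Otherwise, the arc from $\pi(p_C)$ to $\pi(p_{\tilde C})$ would contain two consecutive marks. By uniqueness of arcs, it lies in the image under $\pi$ of the segment $p_Cp_{\tilde C}$. Its image under $\Gamma$ thus has diameter at most $H(\sqrt2h)^\alpha<\delta$, a contradiction.

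\emph{Step 2: a Lipschitz approximation.} For a mark $\tau\ne o$, let $D_\tau$ be the union of the cells $C$ with $\tau\notin\Sigma_C$; it contains $C_0$. Using the distance in the maximum norm, put
\[
g_\tau=\min\{1,\ \operatorname{dist}_\infty(\,\cdot\,,D_\tau)/h\},\qquad
G=\Gamma(o)+\sum_{\tau\ne o}g_\tau w_\tau .
\]
Let $o,\tau_1,\dots,\tau_p$ be the marks on $\Sigma_C$. On the cell $C$, by $(\ast)$,
\begin{equation}\label{eq:nested}
g_{\tau_1}=\dots=g_{\tau_{p-1}}=1,\qquad g_\tau=0\ \text{ for }\tau\notin\{\tau_1,\dots,\tau_p\}.
\end{equation}
Hence $[G]_1\le\delta/h$, and on $C$ the map $G$ stays within $\delta$ of the image of the last mark of $\Sigma_C$. That image is within $\delta$ of $F(p_C)$, so $\|G-F\|_\infty\le3\delta$. Using the first bound at distances below $h$ and the second at larger distances, we get $[G]_\alpha\le13H$.

It now suffices to find, for fixed $h$, nets on arbitrarily fine grids with $\|x-G\|_\alpha$ arbitrarily small; letting $h\to0$ then proves the proposition. Below, $L\ge2$ is a large integer, and implied constants do not depend on $L$.

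\emph{Step 3: level sets.} Obtain $\mathcal T$ by dividing each edge $\tau^-\tau$ into $L$ consecutive edges $\ell=(\tau,l)$, $l=1,\dots,L$. Choose vectors $w_\ell$ with pairwise distinct moduli and $|w_\ell-w_\tau/L|\le\delta/L^2$. For $\ell=(\tau,l)$, define
\[
R_\ell=\bigl\{(i,j)\in\{0,\dots,n_0L\}^2:\ L\,g_\tau(ih/L,\,jh/L)\ge l\bigr\}.
\]
The function $Lg_\tau$ takes integer values at these points. By \eqref{eq:nested}, for each $(i,j)$ the edges $\ell$ with $(i,j)\in R_\ell$ form a path from the root, and
\begin{equation}\label{eq:sum}
\Gamma(o)+\sum_{\ell:\ (i,j)\in R_\ell}w_\ell=G(ih/L,\,jh/L)+O(1/L).
\end{equation}

The complement of $R_\ell$ is a union of boxes whose sides are integer intervals of the form $\{nL-l+1,\dots,(n+1)L+l-1\}$. Cut $\{0,\dots,n_0L\}$ between $i-1$ and $i$ whenever $i\equiv l$ or $i\equiv1-l \pmod L$. This gives at most $2n_0+1$ intervals, and $R_\ell$ is a disjoint union of at most $(2n_0+1)^2$ products of two of them.

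Let $\mathcal C$ index all these rectangles $I_c\times\tilde I_c$, for all $\ell$, and let $\ell(c)$ be the corresponding edge. For a given $i$, at most two values of $l$ produce a cut between $i-1$ and $i$. So the number of $c$ for which $I_c$ contains exactly one of $i-1$ and $i$ is at most
\[
\beta=2(2n_0+1)^2\cdot\#\{\text{marks}\},
\]
which does not depend on $L$. The same bound holds for $\tilde I_c$.

\emph{Step 4: the net.} Let $X$ be the cube of Lemma~\ref{lem:switch} for $\varepsilon=1/L$, and put
\[
P(i)=\bigcup_{c:\ i\in I_c}P_c,\qquad Q(j)=\bigcup_{c:\ j\in\tilde I_c}Q_c .
\]
The set $P(i)\cup Q(j)$ contains $P_c\cup Q_c$ exactly when $(i,j)\in I_c\times\tilde I_c$, so it is admissible. By \eqref{eq:sum},
\begin{equation}\label{eq:values}
\Gamma(o)+X(P(i)\cup Q(j))=G(ih/L,\,jh/L)+O(1/L).
\end{equation}

Enlarge the cube by two spare directions with new lengths below $\delta/L$. Let $J_1$ consist of all the $P_c$ and the first spare direction, and $J_2$ of all the $Q_c$ and the second. The sets $P(i-1)$ and $P(i)$ differ in an even number of elements, at most $2\beta$. We can therefore pass from one to the other in exactly $2\beta$ single steps, adding and removing the spare element to fill unused steps. Do the same for $Q$. With $N=K=2\beta n_0L$, we obtain sequences $A_n\subset J_1$ and $B_k\subset J_2$ with $A_{2\beta i}=P(i)$ and $B_{2\beta j}=Q(j)$.

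By \eqref{eq:walk}, $x_n^k=\Gamma(o)+X(A_n\cup B_k)$ is a net. Its edges have length at most $2\delta/L$, so $[x]_1=O(1)$. Every vertex is at most $4\beta$ edges away from a vertex in \eqref{eq:values}, so $\|x-G\|_\infty=O(1/L)$. Since $\alpha<1$, \eqref{eq:interp} gives $\|x-G\|_\alpha\to0$ as $L\to\infty$.
\end{proof}

Applying Proposition~\ref{prop:flex} to maps independent of $s$ and restricting to $s=0$ gives its analogue for nets. Together with Propositions~\ref{prop:rigid} and~\ref{prop:tree}, this proves:

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$.
\begin{enumerate}
\item If $\alpha\le\frac12$, the $\alpha$-limits of arc-length Darboux nets are exactly the $\alpha$-H\"older maps $[0,1]^2\to\C$. If $\alpha>\frac12$, they are exactly the $\alpha$-H\"older maps that factor through a tree.
\item If $\alpha\le\frac12$, the $\alpha$-limits of Bianchi families are exactly the $\alpha$-H\"older maps $[0,1]^3\to\C$. If $\alpha>\frac12$, every $\alpha$-limit of Bianchi families factors through a tree.
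\end{enumerate}
In particular, if no H\"older bound is imposed, every continuous map of the square or the cube to $\C$ is a uniform limit of nets or of Bianchi families, respectively, with edge lengths tending to zero.
\end{theorem}

\begin{remark}
By \eqref{eq:zust}, a $C^1$ map of the square that factors through a tree has vanishing Jacobian. So a motion of a smooth curve whose normal velocity is not identically zero is an $\alpha$-limit of nets if and only if $\alpha\le\frac12$. This applies to the mKdV motion \cite{GP} of any curve with nonconstant curvature. It does not conflict with the limits in \cite{IKMO2,Ver}, which are taken in increasingly sheared coordinates rather than in the coordinates of the lattice.
\end{remark}

\begin{remark}
We close with three questions that the arguments above do not settle. Lipschitz limits of nets factor through a tree by Proposition~\ref{prop:rigid}, but we do not know whether the converse holds at $\alpha=1$. We also do not know whether the converse holds for Bianchi families when $\alpha>\frac12$, since Lemma~\ref{lem:switch} has no evident counterpart in the smooth direction. Finally, our constructions let $a_n$ and $b_k$ vary along the lattice, as \eqref{eq:dpmkdv} allows. The obstruction in Proposition~\ref{prop:rigid} applies to constant parameters as well, but it remains to determine which limits occur in that case.
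\end{remark}

\end{document}
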